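\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{{\bf The range of exponents for first passage percolation on the exponential of log-correlated Gaussian fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study first passage percolation (FPP) in an $N\times N$ box with vertex weights $e^{\gamma\varphi}$, where $\varphi$ is any Gaussian field whose covariance is logarithmic up to a bounded error. Ding and Zhang showed that for small $\gamma$ the distance exponent between two vertices sampled from the Liouville measure depends on the field.

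We determine, for every $\gamma>0$, the set of values that this exponent can approach. For $\gamma<1$ it is the interval $[\max\{1-\sqrt2\gamma,\gamma^2\},1]$. For $\gamma\ge1$ it is the single point $\gamma\min\{\gamma,2\}$, so that strong universality holds if and only if $\gamma\ge 1$. For uniformly sampled vertices it is $[\max\{1-\sqrt2\gamma,0\},1]$. The proof has two main ingredients. First, every log-correlated field has long-way rectangle crossings of weight at most $N^{1+o(1)}$, with no assumption of spatial symmetry, independence or positive association. Second, we construct fields for which the first moment lower bound on crossing weights is asymptotically sharp.
\end{abstract}

\section{Introduction}

Let $N=2^n$, let $V_N=\{0,\ldots,N-1\}^2$, and let $\{\varphi_{N,v}:v\in V_N\}$ be a centered Gaussian field. For $\gamma>0$, the first passage percolation (FPP) distance between $u,v\in V_N$ is
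\[
d_\gamma(u,v)=\min_P\sum_{w\in P}e^{\gamma\varphi_{N,w}},
\]
where $P$ runs over nearest-neighbor paths in $V_N$ from $u$ to $v$, endpoints included. The sum is called the \emph{weight} of $P$. We sample the endpoints independently from the probability measure
\[
\mu_\theta(v)\propto e^{\theta\varphi_{N,v}},\qquad 0\le\theta\le\gamma .
\]
The two cases of most interest are $\theta=\gamma$, the discrete Liouville measure, and $\theta=0$, the uniform measure.

When the field is the Gaussian free field (GFF), this model is known as Liouville FPP, and its continuum version is used to construct the metric of Liouville quantum gravity \cite{DDDF20,GM21}. Its exponent for the distance across a macroscopic region is not known in general, but there are many bounds. The exponent is at least $1-\sqrt2\gamma$ \cite{DGw20,GP19} and is always positive \cite{DGS21}. It is at most $1-c\gamma^{4/3}/\log(1/\gamma)$ for small $\gamma$ \cite{DGo19}. Ang \cite{Ang19} deduced from the level set estimates of \cite{DL18} that it is at most $1$ for all $\gamma$. Further bounds are given in \cite{GP19} and were recently improved in \cite{CC26}.

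Much less is known for a general log-correlated field. Ding and Zhang \cite{DZ18} introduced the $K$-coarse modified branching random walk (MBRW), and proved that for $\gamma<1/(2\sqrt{\log2})\approx0.60$ its exponent for $\mu_\gamma$-typical pairs tends to $1$ as $K\to\infty$. Comparison with \cite{DGo19} then shows that the exponent is not universal when $\gamma$ is sufficiently small. A similar statement for the Liouville heat kernel is proved in \cite{DZZ18}. These results leave open how far the exponent can vary, and for which $\gamma$ it varies at all. We answer both questions.

We use the class of fields of \cite{DRZ17,DZ18}. Write $|\cdot|$ for the $\ell_\infty$-norm, and let $V_N^\delta$ be the set of vertices at distance at least $\delta N$ from $\Z^2\setminus V_N$. A sequence of centered Gaussian fields is \emph{log-correlated} if it has the following two properties, with constants that do not depend on $N$.
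\begin{itemize}
\item[(A.0)] For some $\alpha_0$ and all $u,v\in V_N$, we have $\Var\varphi_{N,v}\le\log N+\alpha_0$ and
\[
\E(\varphi_{N,u}-\varphi_{N,v})^2\le2\log(|u-v|\vee1)-|\Var\varphi_{N,u}-\Var\varphi_{N,v}|+4\alpha_0 .
\]
\item[(A.1)] For each $\delta>0$, some $\alpha^{(\delta)}$, and all $u,v\in V_N^\delta$,
\[
\Big|\Cov(\varphi_{N,u},\varphi_{N,v})-\log\frac N{|u-v|\vee1}\Big|\le\alpha^{(\delta)} .
\]
\end{itemize}
Our logarithms are natural. The covariances in \cite{DZ18} are normalized by $\log_2$, so the parameter called $\gamma$ there equals our $\gamma\sqrt{\log2}$. All results quoted here have been converted to our normalization. The next definition is that of \cite{DZ18}, stated for one value of $\gamma$ at a time.

\begin{defn}
Strong universality holds at $\gamma$ if there is a number $\beta$ such that, for every log-correlated sequence and every $\e>0$,
\[
\mu_\gamma\times\mu_\gamma\big(\{(u,v):N^{\beta-\e}\le d_\gamma(u,v)\le N^{\beta+\e}\}\big)\to1\quad\text{in probability.}
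\]
\end{defn}

\noindent{\bf The $K$-fan field.} We now describe the fields that realize all possible exponents. At each scale, neighboring points of a coarse grid are joined by a fan of routes, and the field is arranged so that one of these routes is very light.

Let $K=2^k$ and $b=\lceil e^{\sqrt{\log K}}\rceil$. For $x\in\R^2$, let $v(x)$ be a nearest point of $K\Z^2$, with ties broken by a fixed rule, and put $r(x)=|x-v(x)|$. To the horizontal edge $e$ of $K\Z^2$ with left endpoint $v$ we attach the triangle
\[
\Delta_e=\{v+(a,c):0<c<\min(a,K-a)\}.
\]
A point $x=v+(a,c)\in\Delta_e$ has $r(x)=\min(a,K-a)$. We call $s(x)=c/r(x)\in(0,1)$ its \emph{slope}, and write $s_i(x)=\lfloor b^is(x)\rfloor \bmod b$ for the $i$-th digit of the slope in base $b$. For vertical edges we exchange the two coordinates. The triangles $\Delta_e$ are pairwise disjoint.

Take independent standard Gaussian variables $g(v)$ and $g(e,i,d)$, indexed by vertices $v$ and edges $e$ of $K\Z^2$ and by integers $i\ge1$ and $0\le d<b$. For $x\in\Z^2$ set
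\begin{equation}\label{eq-fan}
X^\circ_x=\begin{cases}
h^{-1/2}\sum_{i=1}^h g(e,i,s_i(x)) & \text{if $x\in\Delta_e$ and $b^{h+1}\le r(x)<b^{h+2}$, $h\in\{1,2,\ldots\}$,}\\
g(v(x)) & \text{otherwise.}
\end{cases}
\end{equation}
Let $\tilde X$ be the bilinear interpolation of $X^\circ$ to $\R^2$, and let $X(y)=\tilde X(y)/(\Var\tilde X(y))^{1/2}$. Let $X_0,X_1,\ldots$ be copies of $X$, and let $\psi_0,\psi_1,\ldots$ be centered Gaussian fields on $\Z^2$ with
\begin{equation}\label{eq-psi}
\E\psi_j(z)\psi_j(w)=\log K\prod_{i=1,2}\big(1-K^{-j}|z_i-w_i|\big)_+ .
\end{equation}
All of these fields are taken independent. For $t\in[0,1]$ and $m=\lfloor n/k\rfloor$, define
\begin{equation}\label{eq-field}
\eta_j(z)=\sqrt{\log K}\,X_j(K^{1-j}z),\qquad \chi_j=t\eta_j+\sqrt{1-t^2}\,\psi_j,\qquad \varphi_{N,z}=\sum_{j=0}^{m-1}\chi_j(z).
\end{equation}
We call this the \emph{$K$-fan field with parameter $t$}. It is log-correlated for each fixed $K$ (Lemma~\ref{lem-cov}). For $t=0$ it is the $K$-coarse MBRW of \cite{DZ18}.

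\begin{theorem}\label{thm-main}
Fix $\gamma>0$, $0\le\theta\le\gamma$ and $\e>0$. For $t\in[0,1]$ put
\[
\beta_t=\max\big\{1-\sqrt2\,t\gamma,\ \gamma\min(\theta,2)\big\}.
\]
\noindent (a) For every log-correlated sequence,
\[
\mu_\theta\times\mu_\theta\big(\{(u,v):N^{\beta_1-\e}\le d_\gamma(u,v)\le N^{\beta_0+\e}\}\big)\to1\quad\text{in probability.}
\]
\noindent (b) There exist $K_0$ and $\rho>0$, depending only on $\gamma,\theta,\e$, such that for all $K\ge K_0$ and $t\in[0,1]$ the $K$-fan field with parameter $t$ satisfies
\[
\lim_{N\to\infty}\P\Big(\mu_\theta\times\mu_\theta\big(\{(u,v):N^{\beta_t-\e}\le d_\gamma(u,v)\le N^{\beta_t+\e}\}\big)\ge1-N^{-\rho}\Big)=1 .
\]
\end{theorem}

Since $\beta_t$ is continuous in $t$, the values that the exponent can approach among log-correlated fields are exactly those in $[\beta_1,\beta_0]$. When $\theta=\gamma$, this interval is a single point precisely when $\gamma\ge1$. This gives the following.

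\begin{cor}
Strong universality holds at $\gamma$ if and only if $\gamma\ge1$. In that case $\beta=\gamma\min(\gamma,2)$.
\end{cor}

\begin{remark}
The main theorem of \cite{DZ18} is the case $t=0$, $\theta=\gamma<1/(2\sqrt{\log 2})$ of part (b). We see that its conclusion holds if and only if $\gamma\le1$, which identifies the threshold left open in \cite[Remark 1.3]{DZ18}. In the normalization of that paper, $\gamma<1/2$ is replaced by $\gamma\le\sqrt{\log2}$. Part (a) shows in addition that the $K$-coarse MBRW asymptotically maximizes the exponent.
\end{remark}

\begin{remark}
For $\theta=\gamma\ge1$ the exponent is that of the weight of an endpoint. For uniformly sampled endpoints the range is $[(1-\sqrt2\gamma)_+,1]$, so universality fails at every $\gamma>0$. In particular, neither of the bounds $1-\sqrt2\gamma$ and $1$ can be improved uniformly over log-correlated fields, and the positivity result of \cite{DGS21} has no uniform version when $\gamma\ge1/\sqrt2$. As in \cite{DZ18}, the exponent for a fixed $K$ is located only up to $\e$. We do not claim that the endpoints of the range are attained by a single field.
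\end{remark}

Theorem~\ref{thm-main} rests on two estimates for rectangle crossings. An \emph{$L$-bar} is a translate by an element of $\Z^2$ of $[0,3L]\times[0,L]$ or $[0,L]\times[0,3L]$, where $L$ is always a power of $2$. A \emph{crossing} of a bar $R$ is a path in $R$ that joins its two short sides. We write $D(R)=D_\varphi(R)$ for the least weight of a crossing.

\begin{theorem}\label{thm-cross}
Let $\gamma,\alpha>0$. Let $R$ be an $L$-bar, and let $\varphi$ be a centered Gaussian field on $R$ with
\begin{equation}\label{eq-incr}
\big|\E(\varphi_z-\varphi_w)^2-2\log(|z-w|\vee1)\big|\le\alpha\quad\text{for all }z,w\in R .
\end{equation}
Then $\E\log D(R)\le\log L+C(1+\log L)^{5/6}$, where $C$ depends only on $\gamma$ and $\alpha$.
\end{theorem}

\begin{remark}
The closest earlier result is the bound of \cite{Ang19} for the GFF. For a general field, the expected weight of a straight crossing only gives the exponent $1+\gamma^2/2$. Russo--Seymour--Welsh theory, even in the general form of \cite{KT23}, needs symmetries and positive association, and \eqref{eq-incr} provides neither. Ding and Goswami \cite[Question 1.5]{DGo19} asked whether their small-$\gamma$ bound extends to all log-correlated fields, with constants depending on $\alpha$. Theorem~\ref{thm-cross} gives the exponent $1$ in that generality, but not the strict gain that they ask for.
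\end{remark}

\begin{theorem}\label{thm-fan}
For $\gamma,\e>0$ there is $K_1=K_1(\gamma,\e)$ with the following property. Let $N\ge K\ge K_1$ and $t\in[0,1]$. For the $K$-fan field with parameter $t$ and every $L$-bar $R\subseteq V_N$,
\[
\E\log D(R)\le\big((1-\sqrt2\,t\gamma)_++\e\big)\log L+C\sqrt{\log N},
\]
where $C$ depends only on $\gamma$, $\e$ and $K$.
\end{theorem}

Several of our tools come from earlier work. Planar duality, the symmetry $\varphi\mapsto-\varphi$ and Gaussian concentration were combined in \cite{BDG20} to bound effective resistances for the GFF, and inequality \eqref{eq-product} below is a variant of Duffin's length--width inequality \cite{Duf62}. The new step in Theorem~\ref{thm-cross} is to use them to control the entropy of separating paths. For Theorem~\ref{thm-fan}, the idea of building light crossings scale by scale is that of \cite{DGo19}, and the recursion for failure probabilities is of the kind used for fractal percolation in \cite{CCD88}. The new step there is the field \eqref{eq-fan}. The lower bounds in Theorem~\ref{thm-main} use a standard count of low vertices (see \cite{GP19,CZ25}) and the level set theorem of \cite{DZ18}.

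\medskip
\noindent{\bf Organization.} We prove Theorem~\ref{thm-cross} in Section~\ref{sec-cross} and Theorem~\ref{thm-fan} in Section~\ref{sec-fan}. In Section~\ref{sec-main} we pass from crossings to typical pairs and prove Theorem~\ref{thm-main}.

\medskip
\noindent{\bf Notation convention.} We often drop the subscript $N$, and we identify a closed rectangle with its lattice points when speaking of paths or fields. For a bar $R$, we let $P_R$ be a crossing of least weight. For a square $B$, we let $B^*$ be the concentric square with three times the side length. Constants $C,c>0$ may change from line to line, and never depend on $N$ or $L$.

\section{Crossings for general log-correlated fields}\label{sec-cross}

We begin with an informal description of the proof of Theorem~\ref{thm-cross}. The level lines of the distance from the left side of $R$ form a family of bottom-to-top paths. This family has total mass $D(R)$, and mass at most about $e^{\gamma\varphi_z}$ passes through each vertex $z$. Cut $R$ into $3M^2$ squares. The mass through a square is at most the weight of a circuit around it, which is typically about the crossing weight $D'$ at scale $L/M$. If each level line met order $M$ typical squares, double counting would give $D(R)\lesssim MD'$, and iteration would give the exponent $1$.

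The difficulty is that the level lines depend on the field and may select atypical squares. There are exponentially many sequences of squares, and the covariance bound is too weak for a union bound over all of them. However, a family of paths for $\varphi$ and a family for $-\varphi$ cannot both have mass much larger than $L$ if every path of the first meets every path of the second. Since $\varphi$ and $-\varphi$ have the same law, this will show that the level lines, apart from mass $L^{1+o(1)}$, follow a \emph{deterministic and totally ordered} family of coarse shapes. Such a family has only $O(M^2)$ members, and a union bound becomes possible.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem-conc}
Let $\varphi$ be a centered Gaussian field on a finite set $U$. Let $\mathcal L$ be a finite set of linear functionals on $\R^U$, with $\Var\lambda(\varphi)\le\sigma^2$ for all $\lambda\in\mathcal L$. If $F(f)-F(f')\le\max_{\lambda\in\mathcal L}\lambda(f-f')$ for all $f,f'\in\R^U$, then
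\[
\P\big(|F(\varphi)-\E F(\varphi)|\ge x\big)\le2e^{-x^2/(2\sigma^2)}\quad\text{for all }x>0 .
\]
\end{lemma}
\begin{proof}
Write $\varphi=Ag$ with $g$ a standard Gaussian vector. The map $g\mapsto F(Ag)$ is $\sigma$-Lipschitz, so this is the Gaussian concentration inequality \cite{L01}.
\end{proof}

Suppose that $G$ is a positive function of the weights $(e^{\gamma\varphi_z})_{z\in U}$ that is nondecreasing and homogeneous of degree one, such as $D(R)$. Then the lemma applies to $\log G$ with $\sigma^2=\gamma^2\max_z\Var\varphi_z$. For such functions it implies
\begin{gather}
\P(\log G\le x)\ge\tfrac12\quad\Longrightarrow\quad\E\log G\le x+2\sigma,\label{eq-median}\\
\E\log(G_1+\cdots+G_J)\le\max_i\E\log G_i+\log J+3J\sigma.\label{eq-sum}
\end{gather}

\begin{lemma}[{\cite[Theorem 4.1]{A90}}]\label{lem-fernique}
Let $\{G_z\}$ be a centered Gaussian field on a lattice rectangle with sides at most $a$, and suppose that $\E(G_z-G_w)^2\le A|z-w|/a$ for all $z,w$. Then $\E\max_zG_z\le C\sqrt A$, with an absolute constant $C$.
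\end{lemma}

We also use the following planar facts. The first two are standard \cite{Kes82}.
\begin{itemize}
\item[(P1)] In a rectangle, every left-to-right path shares a vertex with every bottom-to-top path.
\item[(P2)] A set that meets every left-to-right path of a rectangle contains a bottom-to-top $*$-path, that is, a sequence whose steps have $\ell_\infty$-length $1$.
\item[(P3)] Fix a square grid, and call a bar made of three of its squares a \emph{grid bar}. If a horizontal and a vertical grid bar share a square, their crossings meet. Consequently, in a rectangle tiled by the grid with at least three rows and three columns, the union of $P_R$ over all grid bars $R$ is connected and meets all four sides.
\item[(P4)] If a path starts in a square $B$ and first reaches $\partial B^*$ on a given side, then it has a subpath that lies in the bar of $B^*$ along that side and joins the long sides of this bar. Hence it meets every crossing of this bar.
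\end{itemize}
Fact (P3) follows by applying (P1) in the shared square. For its second assertion, note that each square lies in a horizontal and a vertical grid bar, and that adjacent squares lie in a common grid bar. For (P4), take the part of the path after its last visit to the inner long side, and apply (P1).

\subsection{Packings of barriers}

For the rest of this section, $R=[0,3L]\times[0,L]$ with $L=2^\ell$, the field $\varphi$ satisfies \eqref{eq-incr}, and constants depend only on $\gamma$ and $\alpha$. Subtracting from $\varphi$ its average over $R$ changes neither \eqref{eq-incr} nor $\E\log D(R)$. So we assume that this average is zero. With $H(z,w)=\E(\varphi_z-\varphi_w)^2$ and averages taken over $R$, we then have
\[
2\Cov(\varphi_z,\varphi_w)=\operatorname{avg}_yH(z,y)+\operatorname{avg}_yH(w,y)-H(z,w)-\operatorname{avg}_{y,y'}H(y,y').
\]
Since $\operatorname{avg}_y\log(|z-y|\vee1)=\log L+O(1)$ uniformly in $z\in R$, it follows that
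\begin{equation}\label{eq-cov}
\Big|\Cov(\varphi_z,\varphi_w)-\log\frac L{|z-w|\vee1}\Big|\le C\quad\text{for all }z,w\in R .
\end{equation}

A \emph{barrier} is a self-avoiding path in $R$ from the bottom side to the top side. A \emph{$\varphi$-packing} is a measure $\nu$ on the finite set of barriers such that
\[
\nu(\{\Gamma:z\in\Gamma\})\le e^{\gamma\varphi_z}\quad\text{for all }z\in R .
\]

\begin{lemma}\label{lem-packing}
Let $\omega=\max\{|\varphi_z-\varphi_y|:z,y\in R,\ |z-y|=1\}$. There is a $\varphi$-packing of total mass $\frac19e^{-\gamma\omega}D(R)$.
\end{lemma}
\begin{proof}
Let $f(z)$ be the least weight of a path in $R$ from the left side to $z$. For $0<\tau<D(R)$, put
\[
C_\tau=\{z\in R:f(z)-e^{\gamma\varphi_z}<\tau\le f(z)\}.
\]
Every left-to-right path has a first vertex $z$ with $f(z)\ge\tau$. Either $z$ is its initial vertex, so that $f(z)=e^{\gamma\varphi_z}$, or the preceding vertex $y$ satisfies $f(z)-e^{\gamma\varphi_z}\le f(y)<\tau$. In both cases $z\in C_\tau$. By (P2), the set $C_\tau$ contains a bottom-to-top $*$-path. Replace each diagonal step by two lattice steps and erase loops. This gives a barrier $\Gamma_\tau$, chosen from $C_\tau$ by a fixed rule, whose vertices are all within distance $1$ of $C_\tau$.

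The set of $\tau$ with $z\in\Gamma_\tau$ has Lebesgue measure at most $\sum_{|y-z|\le1}e^{\gamma\varphi_y}\le9e^{\gamma\omega}e^{\gamma\varphi_z}$. So the image of Lebesgue measure under $\tau\mapsto\Gamma_\tau$, divided by $9e^{\gamma\omega}$, is the required packing.
\end{proof}

For a barrier $\Gamma$, let $A(\Gamma)$ be the set of vertices joined to the left side of $R$ by a path in $R\setminus\Gamma$. By (P1), it contains no vertex of the right side.

\begin{lemma}\label{lem-order}
If neither of $A(\Gamma)$ and $A(\Gamma')$ contains the other, then $\Gamma\cap\Gamma'\ne\emptyset$.
\end{lemma}
\begin{proof}
Suppose that the barriers are disjoint, and take $z\in A(\Gamma)\setminus A(\Gamma')$. A path from the left side to $z$ that avoids $\Gamma$ must meet $\Gamma'$. Since $\Gamma'$ is connected and avoids $\Gamma$, we get $\Gamma'\subseteq A(\Gamma)$. In the same way $\Gamma\subseteq A(\Gamma')$. Let $y$ be the rightmost vertex of $\Gamma\cup\Gamma'$ on the bottom side, say $y\in\Gamma'$. Then $y\in A(\Gamma)$, and the part of the bottom side to the right of $y$ avoids $\Gamma$. Hence $A(\Gamma)$ meets the right side, which is impossible.
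\end{proof}

From now on assume that $\ell$ is large, and set
\[
q=\lceil\ell^{2/3}\rceil,\qquad M=2^q,\qquad L'=L/M,\qquad Z=R\cap L'\Z^2 .
\]
Note that $|Z|\le8M^2$. We call $A(\Gamma)\cap Z$ the \emph{trace} of $\Gamma$.

\begin{prop}\label{prop-chain}
There is a deterministic family $\mathcal T$ of at most $|Z|+1$ traces such that, with probability at least $9/10$, every $\varphi$-packing $\nu$ satisfies
\[
\nu(\{\Gamma:A(\Gamma)\cap Z\notin\mathcal T\})\le Le^{C\sqrt{\ell q}} .
\]
\end{prop}
\begin{proof}
For distinct $z,z'\in Z$, let $\mathcal P(z,z')$ be the set of barriers with $z\in A(\Gamma)$ and $z'\notin A(\Gamma)$. Let $F_\varphi(z,z')$ be the largest mass of a $\varphi$-packing supported on $\mathcal P(z,z')$. If $\mathcal P(z,z')\neq\emptyset$, this is a positive, nondecreasing function of the weights, homogeneous of degree one.

By Lemma~\ref{lem-order}, each barrier in $\mathcal P(z,z')$ meets each barrier in $\mathcal P(z',z)$. Let $\nu$ and $\nu'$ be packings that attain $F_\varphi(z,z')$ and $F_{-\varphi}(z',z)$. Then
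\begin{equation}\label{eq-product}
F_\varphi(z,z')F_{-\varphi}(z',z)\le\iint|\Gamma\cap\Gamma'|\,d\nu(\Gamma)\,d\nu'(\Gamma')\le\sum_{x\in R}e^{\gamma\varphi_x}e^{-\gamma\varphi_x}\le9L^2 .
\end{equation}
Call the ordered pair $(z,z')$ \emph{thin} if $\mathcal P(z,z')=\emptyset$ or $\E\log F_\varphi(z,z')\le\log(3L)$. Take logarithms and expectations in \eqref{eq-product}, and use that $-\varphi$ has the law of $\varphi$. This shows that at least one of $(z,z')$ and $(z',z)$ is thin.

Call a barrier \emph{regular} if it belongs to no $\mathcal P(z,z')$ with $(z,z')$ thin. This property is deterministic. Let $\mathcal T$ be the set of traces of regular barriers. Suppose that regular barriers $\Gamma,\Gamma'$ had traces $T,T'$ with $z\in T\setminus T'$ and $z'\in T'\setminus T$. Then $\Gamma\in\mathcal P(z,z')$ and $\Gamma'\in\mathcal P(z',z)$, although one of the two pairs is thin. Therefore $\mathcal T$ is totally ordered by inclusion, and $|\mathcal T|\le|Z|+1$.

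By \eqref{eq-cov}, Lemma~\ref{lem-conc} applies to $\log F_\varphi(z,z')$ with $\sigma^2\le C\ell$. There are at most $64M^4$ pairs. So with probability at least $9/10$ we have $F_\varphi(z,z')\le Le^{C\sqrt{\ell q}}$ for all thin pairs. The restriction of a packing to a set of barriers is again a packing. On this event, therefore, every $\varphi$-packing gives mass at most $64M^4Le^{C\sqrt{\ell q}}$ to the barriers that are not regular. Since $q\le\sqrt{\ell q}$, the factor $64M^4$ can be absorbed by increasing $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-cross}}

Let $S(\ell)$ be the supremum of $\E\log D(R)-\log2^\ell$ over all $2^\ell$-bars and all fields satisfying \eqref{eq-incr}. It is finite, by \eqref{eq-cov} and Jensen's inequality applied to a straight crossing. We will show that for all $\ell\ge\ell_0(\gamma,\alpha)$,
\begin{equation}\label{eq-recursion}
S(\ell)\le\max\big\{C\ell^{5/6},\ S(\ell-q)+C\sqrt\ell\,\big\}.
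\end{equation}
By concavity, $\ell^{5/6}-(\ell-q)^{5/6}\ge\frac56q\ell^{-1/6}\ge\frac56\sqrt\ell$. Thus \eqref{eq-recursion} and induction give $S(\ell)\le C'\ell^{5/6}$ for all $\ell\ge1$ and a sufficiently large $C'$, which proves the theorem.

To prove \eqref{eq-recursion}, tile $R$ by closed squares of side $L'$. Row $i$ consists of the squares whose bottom side has height $iL'$. We only use the rows $1\le i\le M-2$.

Let $B$ be a square in row $i$, and consider the four $L'$-bars of $B^*$ along its sides. If $B$ touches the left or right side of $R$, discard the vertical bar that is not contained in $R$, and shift the two horizontal bars sideways by $L'$ so that they lie in $R$. We obtain at most four bars contained in $R$, all at heights between $(i-1)L'$ and $(i+2)L'$. Let $G(B)$ be the sum of $D(R')$ over these bars $R'$.

A barrier that meets $B$ also reaches $\partial B^*$, and it stays in $R$. By (P4), it has a subpath that lies in one of these bars $R'$ and joins its long sides. So it meets $P_{R'}$. Every $\varphi$-packing $\nu$ therefore satisfies
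\begin{equation}\label{eq-local}
\nu(\{\Gamma:\Gamma\cap B\ne\emptyset\})\le G(B).
\end{equation}
The restriction of $\varphi$ to each $R'$ satisfies \eqref{eq-incr}. Hence \eqref{eq-sum} gives
\begin{equation}\label{eq-EG}
\E\log G(B)\le\log L'+S(\ell-q)+C\sqrt\ell .
\end{equation}

Let $T\in\mathcal T$ and $1\le i\le M-2$. Let $z$ be the leftmost point of $Z\setminus T$ at height $iL'$, which exists because $T$ avoids the right side. Let $B_i(T)$ be the square whose lower right corner is $z$, or whose lower left corner is $z$ if $z$ is on the left side of $R$. Every barrier $\Gamma$ with trace $T$ meets the bottom side of $B_i(T)$, since otherwise we would have $z\in A(\Gamma)$. Define
\[
Y_T=\frac1{M-2}\sum_{i=1}^{M-2}\log G(B_i(T)).
\]
Lemma~\ref{lem-conc} applies to $Y_T$ with the functionals $f\mapsto\frac\gamma{M-2}\sum_if(z_i)$, where each $z_i\in R$ has height between $(i-1)L'$ and $(i+2)L'$. If $|i-i'|\ge6$, then $|z_i-z_{i'}|\ge|i-i'|L'/2$. So by \eqref{eq-cov},
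\[
\Var\Big(\frac1{M-2}\sum_{i=1}^{M-2}\varphi_{z_i}\Big)\le\frac{C\ell}M+\frac CM\sum_{d=6}^M\Big(1+\log\frac{2M}d\Big)\le C .
\]
Since $|\mathcal T|\le9M^2$, a union bound and \eqref{eq-EG} show that with probability at least $9/10$,
\begin{equation}\label{eq-Y}
Y_T\le y:=\log L'+S(\ell-q)+C\sqrt\ell\quad\text{for all }T\in\mathcal T .
\end{equation}
By \eqref{eq-incr} and another union bound, $\omega\le C\sqrt\ell$ with probability at least $9/10$.

Suppose that these two events and the event of Proposition~\ref{prop-chain} all occur. Let $\nu$ be the packing of Lemma~\ref{lem-packing}. If $\Gamma$ has trace $T\in\mathcal T$, then by \eqref{eq-Y} and the inequality of arithmetic and geometric means,
\[
\sum_{B:\,B\cap\Gamma\ne\emptyset}\frac1{G(B)}\ \ge\ \sum_{i=1}^{M-2}\frac1{G(B_i(T))}\ \ge\ (M-2)e^{-y}.
\]
By \eqref{eq-local}, the $\nu$-integral of the left side is at most the number of squares, and so at most $3M^2$. Thus the barriers with trace in $\mathcal T$ have mass at most $6Me^y$. Adding the mass of the other barriers, we find that with probability at least $7/10$,
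\[
D(R)\le9e^{C\sqrt\ell}\Big(Le^{C\sqrt{\ell q}}+6Le^{S(\ell-q)+C\sqrt\ell}\Big).
\]
Now \eqref{eq-median} gives \eqref{eq-recursion}. \qed

\section{Light crossings for the $K$-fan field}\label{sec-fan}

Consider the routes of constant slope in a triangle $\Delta_e$. We can choose each digit of the slope so that the corresponding variable in \eqref{eq-fan} is about $-\sqrt{2\log b}$. At distance $r$ from $K\Z^2$, the field $\sqrt{\log K}\,X$ on this route is then about $-\sqrt{2\log r\log K}\le-\sqrt2\log r$. One scale should therefore multiply crossing weights by at most about $\sum_{r\le K}r^{-\sqrt2t\gamma}$. We make this precise for a single scale first, and then iterate.

\subsection{Estimates for a single scale}

\begin{lemma}\label{lem-cov}
The fields $\eta_j$, $\psi_j$ and $\chi_j$ have variance $\log K$ at every point. The restrictions of any one of them to sets at mutual distances at least $2K^j$ are independent. With an absolute constant $C$,
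\begin{equation}\label{eq-chi}
\E(\chi_j(z)-\chi_j(w))^2\le CK^{1-j}|z-w|\log K ,
\end{equation}
and the field \eqref{eq-field} satisfies
\[
\Big|\Cov(\varphi_z,\varphi_w)-\log\frac N{|z-w|\vee1}\Big|\le C\log K\quad\text{for all }z,w\in V_N .
\]
In particular, it is log-correlated.
\end{lemma}
\begin{proof}
The variables $X^\circ_x$ have variance $1$ and nonnegative correlations, and $\tilde X(y)$ is a convex combination of four of them. So $\frac14\le\Var\tilde X(y)\le1$, and
\begin{equation}\label{eq-normalize}
X(y)=\lambda(y)\tilde X(y)\quad\text{with }1\le\lambda(y)\le2 .
\end{equation}
The map $y\mapsto\tilde X(y)\in L^2(\P)$ is Lipschitz with an absolute constant. Its norm is bounded below, so the same is true of $y\mapsto X(y)$. Hence $\E(X(y)-X(y'))^2\le2\|X(y)-X(y')\|_2\le C|y-y'|$. Together with \eqref{eq-psi}, this gives \eqref{eq-chi}. Each variable $g(\cdot)$ enters $X$ only on a set of diameter at most $K+2$, with that distance not attained. This and \eqref{eq-psi} give the independence statement.

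Finally, choose $0\le i\le m$ with $K^i\le|z-w|\vee1<K^{i+1}$. The levels $j<i$ contribute nothing to the covariance. The contribution of a level $j\ge i$ differs from $\log K$ by at most $C\min(1,K^{i+2-j})\log K$. So the covariance is $(m-i)\log K+O(\log K)$, as claimed.
\end{proof}

Fix $\delta\in(0,1)$, and let $W$ be the least power of $2$ with $W\ge200/\delta^2$. For a horizontal edge $e$ of $K\Z^2$ with left endpoint $v$, the \emph{tent of slope $s$} over $e$ is the curve
\[
\{v+(a,s\min(a,K-a)):0\le a\le K\}.
\]
For vertical edges we again exchange the coordinates. We say that $e$ is \emph{good} for $X$ if there is a tent over $e$, of slope $s\in[\frac14,\frac34]$, such that
\begin{equation}\label{eq-good}
\sqrt{\log K}\,X(y)\le-\sqrt2\log(r(x)\vee1)+4\delta\log K\quad\text{whenever $x$ is on the tent and $|y-x|\le2W$.}
\end{equation}

\begin{lemma}\label{lem-good}
If $K$ is sufficiently large in terms of $\delta$, each edge is good with probability at least $1-K^{-\delta^2/3}$.
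\end{lemma}
\begin{proof}
For $i\ge1$, let $d_i$ minimize $g(e,i,d)$ over the integers $d\in[b/4,3b/4-1]$, and put $s=\sum_{i\ge1}d_ib^{-i}$. For every $h\ge0$, the fractional part of $b^hs$ lies in $[\frac14,\frac34]$. Consider the event that
\[
g(e,i,d_i)\le-(1-\delta)\sqrt{2\log b}\ \text{ whenever }b^i\le K,\qquad g(v)\le\delta\sqrt{\log K}\ \text{ for both endpoints $v$ of $e$.}
\]
For large $b$ there are at least $b/3$ admissible digits, and each satisfies the first inequality with probability at least $b^{-(1-\delta)}$. So the event fails with probability at most
\[
e^{-b^\delta/3}\log K+2K^{-\delta^2/2}\le K^{-\delta^2/3}.
\]

Assume that the event occurs, and that $e$ is horizontal. Let $x$ be on the tent of slope $s$, and write $r=r(x)$ and $W'=2W+1$. We claim that every $x'\in\Z^2$ with $|x'-x|\le W'$ satisfies
\begin{equation}\label{eq-lattice}
\sqrt{\log K}\,X^\circ_{x'}\le a_0:=-\sqrt2\log(r\vee1)+2\delta\log K .
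\end{equation}
We use that $|r(x')-r|\le W'$, and that $b\to\infty$ and $\log b=o(\log K)$ as $K\to\infty$.

Suppose first that $r(x')<b^2$. Then $v(x')$ is an endpoint of $e$, so the left side of \eqref{eq-lattice} is at most $\delta\log K$. Also $r\le b^3$, and \eqref{eq-lattice} follows.

Suppose next that $b^{h+1}\le r(x')<b^{h+2}$ with $h\ge1$. Write $x'=v+(a',c')$, where $v$ is the left endpoint of $e$, and put $r'=\min(a',K-a')$. Then $|r'-r|\le W'$ and $|c'-sr|\le W'$. It follows that $r'\ge b^{h+1}/2$ and
\[
|c'/r'-s|\le4W'b^{-h-1}<b^{-h}/4 .
\]
So $x'\in\Delta_e$, and the first $h$ digits of its slope are $d_1,\ldots,d_h$. Since $b^h\le K$,
\[
\sqrt{\log K}\,X^\circ_{x'}\le-(1-\delta)\sqrt{2h\log b\log K}\le-\sqrt2\,h\log b+\sqrt2\,\delta\log K .
\]
As $r\le b^{h+3}$, this proves \eqref{eq-lattice} in the second case too.

If $|y-x|\le2W$, then \eqref{eq-lattice} gives $\sqrt{\log K}\,\tilde X(y)\le a_0$. By \eqref{eq-normalize}, $\sqrt{\log K}\,X(y)\le\max(a_0,2a_0)\le a_0+2\delta\log K$. This is \eqref{eq-good}.
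\end{proof}

\subsection{Induction on scales}

Put $\Phi_j=\chi_0+\cdots+\chi_j$, a field on all of $\Z^2$, and set
\[
\beta=(1-\sqrt2\,t\gamma)_+,\qquad\Lambda=K^{\beta+(5\gamma+1)\delta},\qquad A=4WK^{3+\gamma^2/2}.
\]

\begin{prop}\label{prop-induction}
If $K$ is sufficiently large in terms of $\delta$, then for all $t\in[0,1]$, all $j\ge0$ and every $WK^j$-bar $R$,
\[
\P\big(D_{\Phi_j}(R)>A\Lambda^j\big)\le K^{-3}.
\]
\end{prop}
\begin{proof}
For $j=0$, a straight crossing has expected weight $(3W+1)K^{\gamma^2/2}$, and we apply Markov's inequality. Now let $j\ge1$, and assume the statement for $j-1$. In the rest of the proof we measure lengths in units of $K^{j-1}$. In these units $\eta_j=\sqrt{\log K}\,X_j$, the bar $R$ has size $3WK\times WK$, and the induction hypothesis concerns bars of size $3W\times W$. We take $R$ horizontal, as the other case is the same.

Cut $R$ into $W/16$ horizontal slabs of height $16K$. In each slab, choose a horizontal line of the grid $K\Z^2$ within distance $K$ of the midline. Let $I$ be the union of the edges of this line that meet $R$; there are at most $3W+2$ of them. Let $U$ be the $K$-neighborhood of $I$. Call the slab \emph{successful} if
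\begin{itemize}
\item[(i)] every edge of $I$ is good for $X_j$;
\item[(ii)] $\psi_j\le\delta\log K$ on $U$;
\item[(iii)] every grid bar $R'\subseteq U$ of the grid $W\Z^2$ satisfies $D_{\Phi_{j-1}}(R')\le A\Lambda^{j-1}$.
\end{itemize}
By Lemma~\ref{lem-fernique}, $\E\max_U\psi_j\le C\sqrt{W\log K}$. So by Lemma~\ref{lem-conc}, condition (ii) fails with probability at most $K^{-\delta^2/3}$. The number of bars in (iii) is at most $4(3W+4)K^2/W^2\le K^2$. By Lemma~\ref{lem-good} and the induction hypothesis, a slab is thus unsuccessful with probability at most
\[
(3W+3)K^{-\delta^2/3}+K^{-1}\le K^{-\delta^2/4}.
\]
Success is determined by the restrictions of $X_j$, $\psi_j$ and $\Phi_{j-1}$ to $U$. These fields have range of dependence at most $2K$, while the sets $U$ of different slabs are at distance at least $12K$. The slabs are therefore independent, and all of them fail with probability at most $K^{-\delta^2W/64}\le K^{-3}$.

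It remains to find a light crossing in a successful slab. The tents given by (i) join into a curve with the same endpoints as $I$. Let $\mathcal S$ be the set of closed squares of the grid $W\Z^2$ that meet this curve. Any two of them are linked by a chain of squares of $\mathcal S$ in which consecutive squares share a side. For each $B\in\mathcal S$, pick a point $x_B$ of the curve in $B$. The two grid bars centered at $B$ lie within distance $2W$ of $x_B$, and hence in $U$. Take their crossings of least $\Phi_{j-1}$-weight. By (P3), the union of all these crossings is connected. It lies between the top and bottom lines of $R$, and it extends at least as far as both short sides. So it contains a crossing of $R$.

On the two bars centered at $B$, conditions (i) and (ii) give
\[
\chi_j\le-\sqrt2\,t\log(r(x_B)\vee1)+5\delta\log K .
\]
For each integer $i\geq 0$, the points of one tent with $i\le r(x)<i+1$ lie on two segments of diameter at most $1$, and so they meet at most $8$ squares. Using (iii), we obtain
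\begin{align*}
D_{\Phi_j}(R)&\le16(3W+2)\,A\Lambda^{j-1}K^{5\gamma\delta}\sum_{i=0}^K(i\vee1)^{-\sqrt2t\gamma}\\
&\le16(3W+2)(2+\log K)\,A\Lambda^{j-1}K^{\beta+5\gamma\delta}.
\end{align*}
For large $K$ this is at most $A\Lambda^j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-fan}}

Choose $\delta$ with $(5\gamma+1)\delta\le\e$, and let $K\ge4W$ be large enough for Proposition~\ref{prop-induction}. In this proof constants may depend on $\gamma$, $\e$ and $K$. If $L<K$, we apply \eqref{eq-sum} to the vertex weights of a straight crossing and get $\E\log D(R)\le C\sqrt{\log N}$.

Otherwise, choose $j\ge0$ with $K^{j+1}\le L<K^{j+2}$. Then $j\le m-1$. Tile $R$ by squares of side $WK^j\le L/4$. There are at most $6K^4$ grid bars $R'$ in $R$, and by (P3),
\[
D(R)\le\exp\Big(\gamma\max_R(\varphi-\Phi_j)\Big)\sum_{R'}D_{\Phi_j}(R').
\]
By \eqref{eq-chi}, the increment of $\varphi-\Phi_j$ between $z$ and $w$ has variance at most $C|z-w|/L$. So $\E\max_R(\varphi-\Phi_j)\le C$ by Lemma~\ref{lem-fernique}. Proposition~\ref{prop-induction} and \eqref{eq-median} give
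\[
\E\log D_{\Phi_j}(R')\le j\log\Lambda+C\sqrt{\log N}\le(\beta+\e)\log L+C\sqrt{\log N}.
\]
The theorem now follows from \eqref{eq-sum}. \qed

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

We treat the two parts together. In part (a) we let $Q=V_N^\zeta$ for a fixed $\zeta\in(0,\frac1{10})$, and in part (b) we let $Q=V_N$. By (A.1) and Lemma~\ref{lem-cov}, in both cases
\begin{equation}\label{eq-covQ}
\Big|\Cov(\varphi_u,\varphi_v)-\log\frac N{|u-v|\vee1}\Big|\le C\quad\text{for all }u,v\in Q .
\end{equation}
Constants $C,c$ in this section may depend on the sequence of fields and on the fixed parameters. We call a random set of vertices, or of pairs, \emph{negligible} if its mass under $\mu_\theta$, or $\mu_\theta\times\mu_\theta$, is at most $N^{-\rho}$ with probability tending to $1$. Here $\rho>0$ may depend on $\gamma$, $\theta$ and the small parameter in the definition of the set, but not on the sequence of fields. A finite union of negligible sets is negligible. So is the set of pairs with a coordinate in a negligible set.

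\subsection{Properties of a typical pair}

Write $\mathcal Z_\theta=\sum_{v\in V_N}e^{\theta\varphi_v}$, $\bar\theta=\min(\theta,2)$ and $f(\theta)=2+\theta\bar\theta-\bar\theta^2/2$. The following estimate is well known. The short proof below uses the resampling idea of \cite{CDD13}.

\begin{lemma}\label{lem-partition}
For every $\tau>0$, we have $\P(\mathcal Z_\theta\ge N^{f(\theta)-\tau})\to1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-conc}, it suffices to show that $\E\log\mathcal Z_\theta\ge(f(\theta)-o(1))\log N$. By \cite[Theorem 1.2]{DRZ17}, (A.0) and (A.1) imply that $\E\max_v\varphi_v=2\log N-\frac34\log\log N+O(1)$. This settles the case $\theta\ge2$, where $f(\theta)=2\theta$.

For $\theta<2$, let $\varphi'$ be an independent copy of $\varphi$. Then $\theta\varphi+\sqrt{4-\theta^2}\,\varphi'$ has the law of $2\varphi$. Jensen's inequality, applied conditionally on $\varphi$, gives
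\[
(4-o(1))\log N\le\E\log\mathcal Z_2\le\E\log\mathcal Z_\theta+(2-\theta^2/2)(\log N+\alpha_0).\qedhere
\]
\end{proof}

\begin{prop}\label{prop-typical}
Let $\delta\in(0,1)$.

\noindent (i) The set $\{u\in V_N:\varphi_u\le(\bar\theta-\delta)\log N\}$ is negligible.

\noindent (ii) If $\theta<1$, the set $\{(u,v)\in Q^2:|u-v|<N^{1-\delta}\}$ is negligible.

\noindent (iii) If $\theta<2$, then $\lim_{\zeta\to0}\limsup_{N\to\infty}\E\mu_\theta(V_N\setminus V_N^\zeta)=0$.
\end{prop}
\begin{proof}
Put $a=\bar\theta-\delta$. If $\varphi_u\le a\log N$, then $e^{\theta\varphi_u}\le N^{(\theta-a)a}e^{a\varphi_u}$. Hence
\[
\E\sum_{u\in V_N}e^{\theta\varphi_u}1_{\{\varphi_u\le a\log N\}}\le CN^{2+\theta a-a^2/2}\le CN^{f(\theta)-\delta^2/2}.
\]
Markov's inequality and Lemma~\ref{lem-partition} give (i).

If $\theta<1$, then \eqref{eq-covQ} gives $\E e^{\theta(\varphi_u+\varphi_v)}\le CN^{1+\theta^2}/(|u-v|\vee1)$ for $u,v\in Q$. The sum of this bound over the pairs in (ii) is at most $CN^{2f(\theta)-\delta}$. So (ii) follows in the same way.

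For (iii), by (A.0) the sum of $e^{\theta\varphi_u}$ over $V_N\setminus V_N^\zeta$ has mean at most $C\zeta N^{f(\theta)}$, with $C$ independent of $\zeta$. Thus
\[
\E\mu_\theta(V_N\setminus V_N^\zeta)\le C\sqrt\zeta+\P\big(\mathcal Z_\theta\le\sqrt\zeta N^{f(\theta)}\big).
\]
We bound the last probability by comparison with the GFF. For a centered Gaussian field $g$ on $[\frac14,\frac34]^2$, write
\[
\mathcal M(g)=\int_{[1/4,3/4]^2}e^{\theta g(x)-\frac12\theta^2\Var g(x)}\,dx .
\]
Kahane's inequality \cite{Kah85} states that $\E F(\mathcal M(g))\le\E F(\mathcal M(g'))$ if $F$ is bounded and convex on $[0,\infty)$ and the covariance of $g$ is pointwise at most that of $g'$.

Let $g_N(x)=\varphi_{\lfloor Nx\rfloor}$, so that $\mathcal Z_\theta\ge cN^{f(\theta)}\mathcal M(g_N)$ by (A.1). Let $h_N$ be the circle average process, at radius $1/N$, of a Dirichlet GFF in the unit square. On $[\frac14,\frac34]^2$, both $g_N$ and $h_N$ have covariance $-\log(|x-y|\vee N^{-1})+O(1)$. So the covariance of $h_N+G$ dominates that of $g_N$ when $G$ is an independent centered Gaussian variable of large fixed variance. For $\theta<2$, the total mass $\mathcal M(h_N)$ converges in probability to an almost surely positive limit \cite{DS11,BP25}. Hence so does $\mathcal M(h_N+G)$, and we call its limit $\mathcal M_\infty$. Taking $F(x)=e^{-\lambda x}$, we get
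\[
\limsup_{N\to\infty}\P\big(\mathcal Z_\theta\le cN^{f(\theta)}/\lambda\big)\le e\cdot\E e^{-\lambda\mathcal M_\infty}.
\]
The right side tends to $0$ as $\lambda\to\infty$, which proves (iii).
\end{proof}

By (iii), when $\theta<2$ it is enough to show that the pairs in $Q^2$ that violate the desired bounds form a negligible set. Part (a) then follows by letting $N\to\infty$ and afterwards $\zeta\to0$.

\subsection{Lower bound for Theorem~\ref{thm-main}}

We use the following result of Ding and Zhang. It is \cite[Theorem 1.5]{DZ18} with all sites open, applied to the negative of the field and slightly weakened by the change of normalization.

\begin{theorem}[\cite{DZ18}]\label{thm-DZ}
Let $\delta\in(0,1)$ and $0<\kappa<\delta^2/2$. Let $\psi=\sum_{j<m}\psi_j$, with $K$ sufficiently large in terms of $\delta$. With probability tending to $1$, every path in $V_N$ of diameter at least $N^{1-\kappa}$ has at least $N^{1-\delta}$ vertices at which $\psi\ge-4\delta\log N$.
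\end{theorem}

Since $d_\gamma(u,v)\ge e^{\gamma\varphi_u}$, Proposition~\ref{prop-typical}(i) shows that $d_\gamma(u,v)\ge N^{\gamma\bar\theta-\e}$ outside a negligible subset of $V_N^2$. If $\theta\ge1$, then $\gamma\bar\theta\ge1$, so $\beta_t=\gamma\bar\theta$ for all $t$ and we are done.

Assume now that $\theta<1$. Choose $\delta\in(0,1)$ with $(1+6\gamma)\delta<\e$, and put $\kappa=\delta^2/4$. By Proposition~\ref{prop-typical}(ii), we only need to consider pairs with $|u-v|\ge N^{1-\kappa}$. For any centered Gaussian field $g$ on $V_N$ with variances at most $\log N+C$, the expected number of vertices with $g<-(\sqrt2+2\delta)\log N$ is at most $CN^{1-2\delta}$. So with probability tending to $1$,
\begin{equation}\label{eq-count}
\big|\{z\in V_N:g_z<-(\sqrt2+2\delta)\log N\}\big|\le\tfrac12N^{1-\delta}.
\end{equation}

For part (a), take $g=\varphi$. Every path from $u$ to $v$ has at least $N^{1-\delta}$ distinct vertices. By \eqref{eq-count},
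\[
d_\gamma(u,v)\ge\tfrac12N^{1-\delta-\gamma(\sqrt2+2\delta)}\ge N^{1-\sqrt2\gamma-\e}.
\]

For part (b), take $g=\sum_{j<m}\eta_j$, so that $\varphi=tg+\sqrt{1-t^2}\,\psi$. By Theorem~\ref{thm-DZ} and \eqref{eq-count}, with probability tending to $1$ every path of diameter at least $N^{1-\kappa}$ has at least $\frac12N^{1-\delta}$ vertices at which $\varphi\ge-(\sqrt2\,t+6\delta)\log N$. Hence $d_\gamma(u,v)\ge N^{1-\sqrt2t\gamma-\e}$ for all the pairs considered. This proves both lower bounds.

\subsection{Upper bound for Theorem~\ref{thm-main}}

Suppose first that $\theta\ge2$. Then $\gamma\ge2$, and $\beta_t=2\gamma$ for all $t$. Every pair satisfies $d_\gamma(u,v)\le\mathcal Z_\gamma\le\mathcal Z_2^{\gamma/2}$. Since $\E\mathcal Z_2\le CN^4$, both upper bounds follow from Markov's inequality.

For $\theta<2$, we join each endpoint to a macroscopic network through crossings at all dyadic scales. A similar chain of crossings is used in \cite[Section 3.3]{DZ18}.

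\begin{prop}\label{prop-upper}
Let $\theta<2$ and $\beta\ge0$. Suppose that $\E\log D(R)\le\beta\log L+o(\log N)$, uniformly over all $L$ and all $L$-bars $R\subseteq Q$. Put $\beta'=\max(\beta,\gamma\theta)$. Then for every $\e>0$, the set $\{(u,v)\in Q^2:d_\gamma(u,v)>N^{\beta'+\e}\}$ is negligible, with $\rho$ depending only on $\gamma$ and $\e$.
\end{prop}
\begin{proof}
Let $L_0=N/128$ and $L_1=N/16$. Let $\mathcal N$ be the union of $P_R$ over all grid bars $R\subseteq Q$ of the grid $L_0\Z^2$. It is connected by (P3). The number of these bars is bounded, so by Lemma~\ref{lem-conc} the weight of $\mathcal N$ is at most $N^{\beta+\e/2}$ with probability tending to $1$.

Let $u\in Q$. We describe the construction when $u$ is in the lower left quarter of $Q$, so that $u+[0,4L_1]^2\subseteq Q$. In the other quarters we reflect it. For $L=1,2,4,\ldots,L_1$, set
\[
R_L=u+[L,4L]\times[0,L],\qquad R'_L=u+[L,2L]\times[0,3L].
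\]
By (P1), the crossing $P_{R_L}$ meets $P_{R'_L}$, and it meets $P_{R'_{2L}}$ if $L<L_1$. Also, $P_{R'_1}$ contains $u+(1,0)$ or $u+(2,0)$. So the union $\mathcal C_u$ of all these crossings and the two vertices $u$ and $u+(1,0)$ is connected.

The set $\mathcal C_u$ contains a point of $u+[L_1,2L_1]\times\{L_1\}$. A square $B$ of the grid $L_0\Z^2$ that contains this point satisfies $B^*\subseteq Q$ and $u\notin B^*$. By (P4), $\mathcal C_u$ meets $\mathcal N$.

Call $u$ \emph{heavy} if at least one of the $O(\log N)$ quantities
\begin{equation}\label{eq-list}
e^{\gamma\varphi_u},\qquad e^{\gamma\varphi_{u+(1,0)}},\qquad D(R_L),\qquad D(R'_L)
\end{equation}
exceeds $N^{\beta'+\e/2}$. If neither $u$ nor $v$ is heavy and $\mathcal N$ has weight at most $N^{\beta+\e/2}$, then $\mathcal C_u\cup\mathcal N\cup\mathcal C_v$ is connected and has weight at most $N^{\beta'+\e}$ for large $N$. It remains to show that the heavy vertices form a negligible set.

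Let $\P_u$ be the probability measure with density proportional to $e^{\theta\varphi_u}$. The law of $\varphi$ under $\P_u$ is the law of $z\mapsto\varphi_z+\theta\Cov(\varphi_z,\varphi_u)$ under $\P$. By \eqref{eq-covQ}, this shift is at most $\theta\log(N/L)+C$ on $R_L\cup R'_L$. So the $\P_u$-mean of $\log D(R_L)$, and of $\log D(R_L')$, is at most
\[
\beta\log L+\gamma\theta\log(N/L)+o(\log N)\le(\beta'+o(1))\log N .
\]
The same bound holds for the logarithms of the first two quantities in \eqref{eq-list}. Lemma~\ref{lem-conc} applies under $\P_u$ with $\sigma^2=\gamma^2(\log N+C)$. For large $N$, each quantity in \eqref{eq-list} therefore exceeds $N^{\beta'+\e/2}$ with $\P_u$-probability at most $N^{-\e^2/(9\gamma^2)}$, uniformly in $u$. Consequently,
\[
\E\sum_{u\in Q}e^{\theta\varphi_u}1_{\{u\text{ is heavy}\}}\le CN^{2+\theta^2/2}\max_{u\in Q}\P_u(u\text{ is heavy})\le N^{f(\theta)-\e^2/(10\gamma^2)} .
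\]
Markov's inequality and Lemma~\ref{lem-partition} complete the proof.
\end{proof}

In part (a), \eqref{eq-covQ} implies \eqref{eq-incr} on every bar in $Q$, with a constant $\alpha$ independent of $N$. By Theorem~\ref{thm-cross}, Proposition~\ref{prop-upper} applies with $\beta=1$ and gives the bound $N^{\beta_0+\e}$.

In part (b), take $K\ge K_1(\gamma,\e/2)$. By Theorem~\ref{thm-fan}, Proposition~\ref{prop-upper} applies with $\beta=(1-\sqrt2\,t\gamma)_++\e/2$ and with $\e/2$ in place of $\e$. It gives the bound $N^{\beta_t+\e}$. None of the thresholds for $K$ depends on $t$, and none of the exponents $\rho$ depends on $K$ or $t$. This finishes the proof of Theorem~\ref{thm-main}. \qed

\end{document}
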